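\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\cN}{\mathsf{N}}
\newcommand{\cE}{\mathsf{E}}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\cW}{\mathsf{W}}

\begin{document}

\title[Non-orientable surfaces in $M$ and $M\times I$]
{Non-orientable surfaces in a $3$-manifold and in its product with an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}


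\keywords{non-orientable surface, minimal genus, $\ZZ_2$-Thurston norm, triple point, Heegaard distance}

\begin{abstract}
We compare closed non-orientable surfaces in a $3$-manifold $M$ with those in $M\times I$.
For every $n\ge 1$ we construct a hyperbolic $3$-manifold $M$ with the homology of $\RP^3$
in which the smallest non-orientable surface has genus $8n+3$,
although its homology class is represented by a smoothly embedded surface of genus $6n+3$ in $M\times I$.
This answers a question of Levine, Ruberman and Strle in the negative.
For oriented surfaces, a theorem of Gabai rules out any such saving.
The lower bound rests on a cut and paste theorem
which confines a minimal one-sided surface to one side of a given surface.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A closed surface is said to be {\it non-orientable of genus $h$}
if it is the connected sum of $h$ projective planes.
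When such a surface is embedded in a closed orientable $3$-manifold $M$,
it is one-sided and represents a nonzero class in $H_2(M;\ZZ_2)$.
Bredon and Wood \cite{BW} determined the genera which occur in lens spaces.
Since then, the minimal genus in a given class has been studied
as a mod $2$ counterpart of the Thurston norm \cite{JRT, NW, BdMW, DW}.

For oriented surfaces, nothing is gained by passing from $M$ to $M\times I$, where $I=[0,1]$.
Indeed, Gabai \cite[Corollary 6.18]{Gabai} proved that the Thurston norm
does not decrease when singular surfaces are admitted,
and a surface in $M\times I$ projects to a singular surface in $M$.
Gabai's theorem itself is false mod $2$.
The nonzero class of the lens space $L(2k,1)$ is carried by a map of the projective plane,
whereas an embedded representative has genus at least $k$ \cite{BW}.
Levine, Ruberman and Strle \cite{LRS} raised the question
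whether its consequence for $M\times I$ nevertheless survives.
Using Heegaard Floer correction terms, they proved that it does for every lens space.

\begin{definition}\label{def:genus}
Let $M$ be a rational homology $3$-sphere, and let $\alpha\in H_2(M;\ZZ_2)$ be nonzero.
We denote by $\gamma(M,\alpha)$ the least genus of a closed connected surface
embedded in $M$ which represents $\alpha$.
We define $\gamma(M\times I,\alpha)$ in the same way,
using surfaces smoothly embedded in $M\times I$.
\end{definition}

All these surfaces are non-orientable, because $H_2(M;\ZZ)=0$.
Clearly $\gamma(M\times I,\alpha)\le\gamma(M,\alpha)$,
and the question is whether equality always holds.
To our knowledge, no example of strict inequality has been found before.
We show that the difference is unbounded, and can even be a definite fraction of the genus.

\begin{theorem}\label{thm:main}
For every integer $n\ge 1$ there is a closed orientable hyperbolic $3$-manifold $M_n$
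with $H_1(M_n;\ZZ)\cong\ZZ_2$ whose nonzero class $\alpha\in H_2(M_n;\ZZ_2)$ satisfies
\[
\gamma(M_n,\alpha)=8n+3
\qquad\text{and}\qquad
\gamma(M_n\times I,\alpha)\le 6n+3 .
\]
The upper bound is given by a surface with normal Euler number $0$,
which projects to an immersed surface in $M_n$ with $2n$ triple points.
\end{theorem}

For instance, $M_1$ contains no closed non-orientable surface of genus less than $11$,
while $M_1\times I$ contains a homologically nontrivial one of genus $9$.

\medskip

Theorem \ref{thm:main} is deduced from two results.
The first exhibits the phenomenon in a handlebody.

\begin{theorem}\label{thm:handlebody}
For every $n\ge 1$ there are a handlebody $H$ of genus $4n+1$
and a union $C\subset\partial H$ of two disjoint simple closed curves with the following properties.
\begin{enumerate}
\item
There is a properly embedded surface $S_H\subset H\times I$ without closed components
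such that $\chi(S_H)=-6n$.
Its projection to $H$ is an immersion with $2n$ triple points,
which maps $\partial S_H$ homeomorphically onto $C$.
\item
Among the properly embedded surfaces in $H$ with boundary $C$ and without closed components,
the largest Euler characteristic is $-8n$.
\end{enumerate}
\end{theorem}

The second result allows us to close up this example without creating better surfaces.
For a compact surface $F$ with components $F_i$, put $\chi_-(F)=\sum_i\max\{0,-\chi(F_i)\}$.

\begin{definition}\label{def:rigid}
A compact connected orientable $3$-manifold $X$ is {\it rigid} if
\begin{enumerate}
\item
$X$ is irreducible, and $\partial X$ is connected, incompressible and of genus at least $2$, and
\item
every connected orientable incompressible surface $G$ properly embedded in $X$
with $\chi(\partial X)\le\chi(G)\le 0$ is boundary-parallel.
\end{enumerate}
\end{definition}

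\begin{theorem}\label{thm:confine}
Let $M=Y\cup_\Sigma X$ be a closed orientable $3$-manifold,
where $X$ is rigid and $Y$ is irreducible with incompressible boundary $\Sigma=\partial X$.
Let $\alpha\in H_2(M;\ZZ_2)$ lie in the image of $H_2(Y;\ZZ_2)$.
Then among the closed surfaces in $M$ which represent $\alpha$ and minimize $\chi_-$,
there is one contained in $Y$.
\end{theorem}

The idea of Theorem \ref{thm:confine} comes from the work of
Hirasawa, Hiura and Sakuma \cite{HHS} on strongly invertible knots.
A strong inversion $h$ exchanges the two sides of an invariant Seifert surface,
so that the quotient surface is in general non-orientable.
They showed that Edmonds' theorem \cite{Edmonds} on periodic knots fails in this situation
by an arbitrarily large amount.
They also proved \cite[Theorem 1.4]{HHS} that an invariant surface of least genus
can be found in the region between two given disjoint minimal genus Seifert surfaces $F$ and $h(F)$.
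To do so, they lift to a cyclic covering,
where a part of the surface that sticks out cobounds a region with a part of $F$ or $h(F)$.
The two parts are exchanged, and a count of Euler characteristics shows that nothing is lost.
We carry out this exchange in the double covering dual to $\alpha$,
whose covering involution plays the role of $h$.
In place of the minimality of $F$ we use the rigidity of $X$,
which is supplied by the theorem of Hartshorn \cite{Hartshorn}
and Scharlemann \cite{Scharlemann} on Heegaard distance.

\medskip

Section \ref{sec:basic} collects facts on one-sided surfaces and provides rigid manifolds.
In Section \ref{sec:handlebody} we construct the pair $(H,C)$ and prove Theorem \ref{thm:handlebody}.
In Section \ref{sec:main} we deduce Theorem \ref{thm:main}, assuming Theorem \ref{thm:confine},
whose proof occupies Section \ref{sec:confine}.
Section \ref{sec:questions} compares our examples with the known lower bounds
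and states a remaining question.

\section{Basic facts concerning one-sided surfaces and Heegaard distance}\label{sec:basic}

We work in the smooth category and round corners without comment.
All $3$-manifolds are compact and orientable.
Surfaces are compact, and need not be connected or orientable.

Let $F$ be a closed surface embedded in a $3$-manifold.
A loop in $F$ has odd intersection number with the class $[F]$
if and only if it reverses the orientation of $F$.
In particular, a connected non-orientable surface is nonzero in mod $2$ homology.
An irreducible $3$-manifold other than $\RP^3$ contains no projective plane.

Suppose that a disk meets $F$ exactly in its boundary.
{\it Surgery} along the disk preserves the mod $2$ class of $F$,
increases $\chi$ by $2$, and does not increase $\chi_-$.
If $F$ is connected, then every component of the result has Euler characteristic at least $\chi(F)$.

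The following lemma will control the homology of our examples.

\begin{lemma}\label{lem:homology}
Let $Y$ be a connected $3$-manifold with connected boundary of genus $g$, such that
$H_1(Y;\ZZ)\cong\ZZ^g\oplus\ZZ_2$ and $H_2(Y;\ZZ)=0$.
Suppose that $Y$ contains a closed connected non-orientable surface $F$ of odd genus.
Then a handlebody $V_0$ can be glued to $Y$ so that $H_1(Y\cup V_0;\ZZ)\cong\ZZ_2$.
\end{lemma}

\begin{proof}
Let $\phi:H_1(Y;\ZZ)\to\ZZ_2$ be the intersection number with $F$.
The element of order $2$ in $H_1(F;\ZZ)$ is the sum of the cores of the crosscaps,
and so it reverses orientation.
Its image $t\in H_1(Y;\ZZ)$ therefore satisfies $2t=0$ and $\phi(t)=1$.
Hence $H_1(Y;\ZZ)=\ker\phi\oplus\langle t\rangle$ and $\ker\phi\cong\ZZ^g$.

The image of $H_1(\partial Y;\ZZ)$ lies in $\ker\phi$.
It has index $2$ in $H_1(Y;\ZZ)$, because
$H_1(Y,\partial Y;\ZZ)\cong H^2(Y;\ZZ)\cong\ZZ_2$, and so it equals $\ker\phi$.
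Thus the kernel of $H_1(\partial Y;\ZZ)\to H_1(Y;\ZZ)$ is a direct summand of rank $g$,
on which the intersection form vanishes.
Extend a basis $a_1,\dots,a_g$ of this kernel to a symplectic basis $a_1,\dots,a_g,b_1,\dots,b_g$.
The classes $b_i$ are represented by disjoint simple closed curves,
and we attach $V_0$ so that these curves bound disks.
Since the $b_i$ generate $\ker\phi$, we obtain $H_1(Y\cup V_0;\ZZ)=\langle t\rangle$.
\end{proof}

Let $U\cup_T V$ be a Heegaard splitting,
and let $\UU$ and $\VV$ be the sets of essential curves in $T$ which bound disks in $U$ and $V$, respectively.
The {\it distance} of the splitting is the distance $d(\UU,\VV)$ in the curve complex of $T$ \cite{Hempel}.
We use Scharlemann's extension of Hartshorn's theorem.

\begin{theorem}[{\cite[Theorem 3.1]{Scharlemann}}]\label{thm:distance}
Suppose that a $3$-manifold $X$ has a Heegaard splitting of distance $d\ge 2$.
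Then $X$ is irreducible and has incompressible boundary.
Moreover, $d\le 2-\chi(G)$ for every connected orientable incompressible surface $G$,
other than a sphere, which is properly embedded in $X$ and is not boundary-parallel.
\end{theorem}

The next proposition is a standard consequence.
Its proof follows Kobayashi and Hempel, as presented in \cite[Section 2]{AS};
see \cite{LMW} for related results on homology spheres.

\begin{proposition}\label{prop:rigid}
Let $Y$ be a connected $3$-manifold with connected boundary $\Sigma$ of genus $g\ge 2$,
and let a handlebody $V_0$ be glued to $Y$ along $\Sigma$.
Then a rigid manifold $X$ can be glued to $Y$ along $\Sigma$
so that $H_1(Y\cup X;\ZZ)\cong H_1(Y\cup V_0;\ZZ)$.
\end{proposition}

\begin{proof}
Take a Heegaard splitting $V_0=U\cup_T V$ of genus $g+1$,
where $V$ is a handlebody and $U$ is a compression body containing $\Sigma$.
The closure of the disk set of a handlebody is nowhere dense
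in the space $\PML(T)$ of projective measured laminations \cite{Masur}.
Since $U$ becomes a handlebody when $\Sigma$ is filled by one,
the set $\Lambda=\overline{\UU}\cup\overline{\VV}$ is closed and nowhere dense.

Every orbit of the mapping class group is dense in $\PML(T)$ \cite{FLP}.
So there is a pseudo-Anosov map $f$ whose attracting lamination lies outside $\Lambda$.
There is also a pseudo-Anosov map $\psi_0$ acting trivially on $H_1(T;\ZZ)$ \cite{Thurston1988}.
After conjugating $\psi_0$, we may assume that neither of its laminations is the repelling lamination of $f$.
For large $m$, the attracting and repelling laminations $\lambda^+$ and $\lambda^-$
of $\psi=f^m\psi_0f^{-m}$ then lie outside $\Lambda$.

We claim that $d(\UU,\psi^k\VV)$ is unbounded for $k\ge 1$.
Otherwise there are a fixed $r$ and curves $x_0^k,\dots,x_r^k$,
with consecutive ones disjoint, such that $x_0^k\in\UU$ and $x_r^k\in\psi^k\VV$.
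Since $\lambda^-\notin\overline{\VV}$, the curves $x_r^k$ converge to $\lambda^+$.
Pass to a subsequence along which every $x_i^k$ converges.
Consecutive limits have intersection number zero.
As $\lambda^+$ is filling and uniquely ergodic, all the limits equal $\lambda^+$.
This contradicts $\lambda^+\notin\overline{\UU}$.

Choose $k$ with $d(\UU,\psi^k\VV)>2-\chi(\Sigma)$,
and let $X$ be obtained from $V_0$ by regluing $V$ by $\psi^k$.
Then $X$ is rigid by Theorem \ref{thm:distance}.
The group $H_1(Y\cup X;\ZZ)$ is the quotient of $H_1(Y\cup U;\ZZ)$ by the classes of the curves in $\psi^k\VV$,
and these classes do not depend on $k$.
\end{proof}

\section{Triple points and spanning surfaces in a handlebody}\label{sec:handlebody}

In this section we prove Theorem \ref{thm:handlebody}.
The handlebody will be a neighborhood of the singular set of an immersed surface.
We lift this surface to $H\times I$ by choosing consistently which sheet lies above which,
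as in the theory of knotted surface diagrams \cite{Giller, CS}.
The embedded surfaces in $H$ are then estimated by counting circles in states,
as for state surfaces of links (cf. \cite{AK}).

\subsection{Construction of the handlebody}\label{subsec:construction}

Let $B$ be the oriented unit ball in $\mathbb{R}^3$, with north pole $\nu$ and south pole $\sigma$.
Let $v_1,v_2,v_3,v_4$ be equally spaced points on the equator, numbered eastward,
with indices taken mod $4$.
Consider the following three flat disks in $B$.
\begin{itemize}
\item The {\it top} disk is bounded by the great circle through $\nu,v_1,\sigma,v_3$.
\item The {\it middle} disk is bounded by the equator.
\item The {\it bottom} disk is bounded by the great circle through $\nu,v_2,\sigma,v_4$.
\end{itemize}
They have one triple point, and their boundaries form the $1$-skeleton of an octahedron.
Let $\Delta_\nu,\Delta_\sigma,\Delta_1,\dots,\Delta_4\subset\partial B$
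be small round disks of equal size centered at its six vertices.
Outside these disks, the octahedral graph consists of twelve arcs.

The graph meets $\partial\Delta_i$ in four points,
which we call $\cN,\cE,\cS,\cW$ after their compass directions from $v_i$.
It meets $\partial\Delta_\nu$ and $\partial\Delta_\sigma$ in points $\nu_i$ and $\sigma_i$ $(i\in\ZZ/4\ZZ)$,
lying on the half-meridian through $v_i$.
Each of the six disks contains two diameters of the graph.
The {\it upper} diameter is the one which lies in the higher sheet,
for the order top, middle, bottom.
Thus the upper diameter is
\[
\cN\cS\ \text{ in }\Delta_1,\Delta_3,\qquad
\cE\cW\ \text{ in }\Delta_2,\Delta_4,\qquad
\nu_1\nu_3\ \text{ in }\Delta_\nu,\qquad
\sigma_1\sigma_3\ \text{ in }\Delta_\sigma .
\]

Take $2n$ copies $B_1,\dots,B_{2n}$ of $B$, indexed cyclically, and attach $6n$ one-handles as follows.
A handle is a product of a disk and an interval,
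so it is specified by an identification of its two attaching disks.
\begin{enumerate}
\item[(a)] {\it Equatorial handles.}
In each ball, join $\Delta_1$ to $\Delta_2$ and $\Delta_3$ to $\Delta_4$ by the reflection
\[
\cN\mapsto\cE,\qquad \cE\mapsto\cN,\qquad \cS\mapsto\cW,\qquad \cW\mapsto\cS .
\]
\item[(b)] {\it Polar handles.}
For odd $j$, join the disks $\Delta_\sigma$ of $B_j$ and $B_{j+1}$ by the reflection $\sigma_i\mapsto\sigma_{c_j-i}$.
For even $j$, join the disks $\Delta_\nu$ of $B_j$ and $B_{j+1}$ by the reflection $\nu_i\mapsto\nu_{c_j-i}$.
Here $c_j=0$ for $j<2n$, and $c_{2n}=2n+2$.
\end{enumerate}
Every identification reverses orientation and takes the upper diameter to the upper diameter.
The result is an orientable handlebody $H$ of genus $4n+1$.
Its core graph $\Gamma$ has $2n$ vertices and $6n$ edges.
Let $C\subset\partial H$ be the closed $1$-manifold formed by the twelve arcs on each ball
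and the four arcs along each handle which join corresponding marked points.

\begin{lemma}\label{lem:components}
The $1$-manifold $C$ has two components.
Under the retraction $H\to\Gamma$ they become closed edge paths without backtracking,
and so they are homotopically nontrivial in $H$.
\end{lemma}

\begin{proof}
Follow $C$ from $\nu_1$ in one ball.
It reaches $\cN$ in $\Delta_1$, crosses the handle to $\cE$ in $\Delta_2$,
runs along the equator to $\cW$ in $\Delta_3$, crosses to $\cS$ in $\Delta_4$, and ends at $\sigma_4$.
Starting from $\nu_2$, it reaches $\cN$ in $\Delta_2$, crosses to $\cE$ in $\Delta_1$,
runs to $\cW$ in $\Delta_2$, crosses to $\cS$ in $\Delta_1$, and ends at $\sigma_1$.
Adding $2$ to the indices gives the other two strands.
So $\nu_i$ is joined to $\sigma_{i-1}$ for every $i$, and these four strands use all twelve arcs.

For odd $j$, the passage from $\Delta_\nu$ of $B_j$ to $\Delta_\nu$ of $B_{j+2}$
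therefore acts on the indices by $i\mapsto i+c_{j+1}-c_j-2$.
One full circuit acts by $i\mapsto i+c_{2n}-2n=i+2$, which has two orbits.
The second assertion holds because every edge of the octahedron joins two distinct vertices.
\end{proof}

\subsection{Construction of a surface in $H\times I$}

\begin{proof}[Proof of Theorem \ref{thm:handlebody}(1)]
Take the three flat disks in each ball.
In each handle take two bands, namely the products of the two diameters with the interval.
Together they form an immersion $\iota:S_H\to H$ of a surface made of $6n$ disks and $12n$ bands,
so that $\chi(S_H)=-6n$.
It has $2n$ triple points, and maps $\partial S_H$ homeomorphically onto $C$.
No component of $S_H$ is closed.

Define $\eta:S_H\to(0,1)$ to be $3/4$, $1/2$ and $1/4$ on the top, middle and bottom disks.
On the two bands in a handle, interpolate between the values at their ends,
using the same monotone function of the interval coordinate.
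One band joins the two upper diameters and the other joins the two lower diameters.
Hence the first is higher than the second all along the handle.
Thus $\eta$ takes distinct values at distinct points with the same image,
and $(\iota,\eta):S_H\to H\times I$ is an embedding.
\end{proof}

\subsection{Embedded surfaces in $H$}

Let $\mathcal{D}$ be the union of the cocore disks of the $6n$ handles.
Cutting $H$ along $\mathcal{D}$ gives $2n$ balls, which we identify with the $B_j$.
A {\it state} is a choice, in each cocore disk,
of one of the two ways of joining its four points of $C$ by two disjoint arcs.
A state determines a system of disjoint circles in each sphere $\partial B_j$,
formed by the twelve arcs of $C$ and the chosen arcs in the six disks.

\begin{lemma}\label{lem:states}
The total number of circles of a state is at most $4n$, and this value is attained.
\end{lemma}

\begin{proof}
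Fix a state and consider one ball.
Put $\varepsilon_i=+$ if the arcs in $\Delta_i$ are $\cN\cE$ and $\cS\cW$,
and $\varepsilon_i=-$ if they are $\cN\cW$ and $\cS\cE$.
The reflection in (a) preserves each of these two pairings.
Hence $\varepsilon_1=\varepsilon_2$ and $\varepsilon_3=\varepsilon_4$.

Call a polar disk {\it good} if its arcs join the indices $2,3$ and the indices $4,1$.
Otherwise they join $1,2$ and $3,4$, and we call the disk {\it bad}.
For even $c$, the reflection $i\mapsto c-i$ exchanges these two pairings.
Hence every polar handle has exactly one good end.

Outside the polar disks, the circles in our ball form four arcs, which pair the eight points $\nu_i,\sigma_i$.
The table lists these arcs, and the number of circles when $0$, $1$ or $2$ of the polar disks are good.
\[
\begin{array}{c|l|ccc}
(\varepsilon_1,\varepsilon_2,\varepsilon_3,\varepsilon_4) & \text{arcs} & 0 & 1 & 2\\ \hline
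(+,+,+,+) & \nu_1\sigma_2,\ \nu_2\sigma_3,\ \nu_3\sigma_4,\ \nu_4\sigma_1 & 1 & 2 & 1\\
(-,-,-,-) & \nu_1\sigma_4,\ \nu_2\sigma_1,\ \nu_3\sigma_2,\ \nu_4\sigma_3 & 1 & 2 & 1\\
(+,+,-,-) & \nu_1\sigma_2,\ \nu_2\nu_3,\ \nu_4\sigma_3,\ \sigma_4\sigma_1 & 1 & 2 & 3\\
(-,-,+,+) & \nu_3\sigma_4,\ \nu_4\nu_1,\ \nu_2\sigma_1,\ \sigma_2\sigma_3 & 1 & 2 & 3
\end{array}
\]
In the first two rows the arcs shift the index by one, which exchanges the good and bad pairings.
So there are two circles if exactly one polar disk is good, and one circle otherwise.
In the third row, $\nu_2\nu_3$ closes up to a circle exactly when $\Delta_\nu$ is good,
$\sigma_4\sigma_1$ closes up exactly when $\Delta_\sigma$ is good,
and the remaining arcs always form a single circle.
The fourth row is obtained from the third by adding $2$ to the indices.

In every case, the number of circles in the ball is at most $1$ plus the number of its good polar disks.
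There are $2n$ balls and exactly $2n$ good polar disks, so the total is at most $4n$.
Equality holds if we use the third row in every ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:handlebody}(2)]
Let $F\subset H$ be a surface with boundary $C$ and without closed components,
transverse to $\mathcal{D}$.
If $F\cap\mathcal{D}$ contains a circle, perform surgery along an innermost one.
This increases $\chi$ by $2$ and creates at most one closed component, which we discard.
The Euler characteristic has not decreased.
So we may assume that $F$ meets each cocore disk in two arcs, and thus determines a state.

Cut $F$ along these $12n$ arcs.
Every piece has nonempty boundary, and the boundary circles of the pieces are the circles of the state.
The pieces therefore have total Euler characteristic at most $4n$, by Lemma \ref{lem:states}.
Hence $\chi(F)\le 4n-12n=-8n$.

Conversely, the circles of a state bound disjoint disks in the balls.
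For a state with $4n$ circles, these disks fit together into a surface with boundary $C$,
without closed components, and with Euler characteristic $-8n$.
\end{proof}

\begin{remark}
For an oriented immersed surface, the smoothing which respects orientations
produces exactly three circles at each triple point,
so that resolving the singularities costs no Euler characteristic.
Lemma \ref{lem:states} says that in our example every smoothing produces at most two circles per triple point on average.
\end{remark}

We need one more property of $(H,C)$.
It is proved by the usual outermost arc argument for Whitehead graphs.

\begin{lemma}\label{lem:disks}
The boundary of every essential disk in $H$ meets $C$ in at least two points.
\end{lemma}

\begin{proof}
Suppose that there is an essential disk $E$ with $|\partial E\cap C|\le 1$,
and choose one in general position for which $|\partial E\cap\partial\mathcal{D}|$ is least.
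Since $H$ is irreducible, we may assume that $E\cap\mathcal{D}$ contains no circles.

If $E\cap\mathcal{D}=\emptyset$, then $\partial E$ lies in some $\partial B_j$
and separates the six disks there into two nonempty sets.
It then crosses at least four edges of the octahedron, a contradiction.

Otherwise $\mathcal{D}$ cuts off at least two outermost subdisks of $E$, and one of them misses $C$.
Its boundary contains an arc $\beta$ in some $\partial B_j$
which has both ends on one of the six disks, say $\Delta$, and misses $C$ and the other five disks.
The arc $\beta$ divides the closure of $\partial B_j\setminus\Delta$ into two disks.
The octahedral graph remains connected after a vertex is deleted,
so the other five disks all lie on one side of $\beta$.
Each of the twelve arcs of $C$ has an end on one of those five disks, so the other side misses $C$.
Pushing $\partial E$ across that side reduces $|\partial E\cap\partial\mathcal{D}|$
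and does not change $\partial E\cap C$.
This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $P$ be a projective plane with two open disks removed, so that $\chi(P)=-1$.
Let $J$ be the $I$-bundle over $P$ with orientable total space, and regard $P$ as its middle section.
The part of $J$ over $\partial P$ consists of two annuli.
Glue them to a regular neighborhood of $C$ in $\partial H$,
so that $\partial P$ is identified with $C$ and the resulting manifold
\[
Y=H\cup J
\]
is orientable.
We write $Q=H\cap J$ for the union of the two annuli.

\begin{lemma}\label{lem:Y}
The manifold $Y$ has the following properties.
\begin{enumerate}
\item
$H_1(Y;\ZZ)\cong\ZZ^{4n+2}\oplus\ZZ_2$, $H_2(Y;\ZZ)=0$ and $H_2(Y;\ZZ_2)\cong\ZZ_2$.
A mod $2$ cycle represents the nonzero class if and only if it has odd intersection number with an $I$-fiber of $J$.
\item
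$Y$ is irreducible, and $\partial Y$ is connected, incompressible and of genus $4n+2$.
\item
$\pi_1(Y)$ has no subgroup isomorphic to $\ZZ^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The manifold $Y$ is homotopy equivalent to the $2$-complex $Z$
obtained by attaching $P$ to $\Gamma$ along the two edge paths of Lemma \ref{lem:components}.
In particular, $\chi(Y)=-4n-1$.

(1)
Give $P$ a cell structure with a single $2$-cell,
whose cellular boundary is the sum of the two components of $\partial P$, suitably oriented,
and twice the core of the crosscap.
The curves $C$ pass four times over each edge of $\Gamma$.
So the boundary of the unique $2$-cell of $Z$ is twice a primitive cycle.
Together with the value of $\chi(Y)$, this gives the homology groups.
The intersection number with an $I$-fiber is the coefficient of the $2$-cell.

(2)
The boundary is connected because $H_2(Y;\ZZ)=0$, and its genus is $1-\chi(Y)$.
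The annuli $Q$ are incompressible in $J$, and also in $H$ by Lemma \ref{lem:components}.
Since $H$ and $J$ are handlebodies, $Y$ is irreducible.

Suppose that $\partial Y$ has a compressing disk $E$, and choose it to meet $Q$ in as few components as possible.
By the usual innermost circle and outermost arc surgeries, $E\cap Q$ consists of spanning arcs of $Q$.

Suppose first that $E\cap Q=\emptyset$.
If $E\subset H$, then $\partial E$ bounds a disk in $\partial H$ by Lemma \ref{lem:disks}.
That disk contains no component of $C$, and so it lies in $\partial Y$, a contradiction.
If $E\subset J$, then $\partial E$ lies in the associated $\partial I$-bundle.
This is a double covering of $P$, hence incompressible in $J$, and we again have a contradiction.

So $Q$ cuts off an outermost subdisk $E_0$ of $E$, whose boundary crosses $C$ exactly once.
By Lemma \ref{lem:disks}, $E_0$ does not lie in $H$.
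It does not lie in $J$ either, because a loop which meets the properly embedded surface $P$ once
is nonzero in $H_1(J;\ZZ_2)$.
Hence $\partial Y$ is incompressible.

(3)
Give each edge of $\Gamma$ length $1$.
Give $P$ a hyperbolic metric with geodesic boundary, whose boundary lengths are those of the two edge paths,
and attach it by length preserving maps.
The link of a vertex of $\Gamma$ in $Z$ is the octahedral graph with edges of length $\pi$.
The link of an interior point of an edge consists of four arcs of length $\pi$ joining two points.
Thus no link contains a simple loop of length less than $2\pi$,
and $Z$ is locally $\mathrm{CAT}(-1)$ by the link condition \cite[Chapter II.5]{BH}.
Hence $\pi_1(Y)$ is word hyperbolic, and contains no $\ZZ^2$.
\end{proof}

\begin{proposition}\label{prop:genusY}
Among the closed connected surfaces embedded in $Y$ which represent the nonzero class of $H_2(Y;\ZZ_2)$,
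the largest Euler characteristic is $-8n-1$.
It is attained by a non-orientable surface.
\end{proposition}

\begin{proof}
The union of $P$ and a surface in $H$ attaining the maximum in Theorem \ref{thm:handlebody}(2)
is connected and non-orientable, and has Euler characteristic $-8n-1$.
It represents the nonzero class.

Conversely, let $F$ be a connected representative with the largest Euler characteristic.
Among these, choose $F$ transverse to $Q$ with $|F\cap Q|$ least.
Suppose that a curve of $F\cap Q$ bounds a disk in $Q$.
Surgery along an innermost such disk produces a component in the nonzero class
which contradicts the choice of $F$.
So all the curves are parallel to the cores of $Q$.
As $Q$ is incompressible, none of the pieces into which it cuts $F$ is a disk.

Suppose next that one annulus of $Q$ contains two curves of $F\cap Q$.
Cut $F$ along two adjacent ones, and insert two parallel copies of the annulus between them.
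The new surface has the same class and the same Euler characteristic as $F$, and meets $Q$ in fewer curves.
None of its components has positive Euler characteristic.
So a component in the nonzero class again contradicts the choice of $F$.

A spanning arc of $Q$ is an $I$-fiber of $J$, and therefore meets $F$ an odd number of times.
Hence each annulus of $Q$ contains exactly one curve, and we may assume that $F\cap Q=C$.
Since $F$ is connected, neither $F\cap H$ nor $F\cap J$ has a closed component.
By Theorem \ref{thm:handlebody}(2), we have $\chi(F\cap H)\le-8n$.

The surface $F\cap J$ is connected.
Otherwise one of its components would meet the fibers over one component of $\partial P$ once
and those over the other not at all, although all fibers are properly homotopic.
It is not an annulus, because the two boundary curves of $P$ are not freely homotopic in $P$.
As it has two boundary components, $\chi(F\cap J)\le-1$.
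Hence $\chi(F)\le-8n-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:Y} and Proposition \ref{prop:genusY},
the manifold $Y$ satisfies the hypotheses of Lemma \ref{lem:homology}.
So Proposition \ref{prop:rigid} gives a rigid manifold $X$ such that
\[
M_n=Y\cup_\Sigma X,\qquad \Sigma=\partial Y,
\]
has $H_1(M_n;\ZZ)\cong\ZZ_2$.
The non-orientable surface of Proposition \ref{prop:genusY} represents the nonzero class $\alpha\in H_2(M_n;\ZZ_2)$.
Thus $\alpha$ is the image of the nonzero class of $Y$, and $\gamma(M_n,\alpha)\le 8n+3$.

Let $F\subset M_n$ be any closed connected surface representing $\alpha$.
By Theorem \ref{thm:confine}, there is a surface $F'\subset Y$ which represents $\alpha$ in $M_n$
and satisfies $\chi_-(F')\le\chi_-(F)$.
Some component of $F'$ is nonzero in $H_2(Y;\ZZ_2)$.
Proposition \ref{prop:genusY} now gives $\chi_-(F)\ge 8n+1$.
Hence $\gamma(M_n,\alpha)=8n+3$.

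Next let $S$ be the closed surface obtained by gluing $P$ to $S_H$ along the boundary.
It is connected and non-orientable, and $\chi(S)=-6n-1$, so its genus is $6n+3$.
The immersion $\iota$ extends to $S$ by the inclusion of $P$, and this creates no new double points.
Extend the function $\eta$ to a smooth function $S\to(0,1)$.
Then $(\iota,\eta)$ embeds $S$ in $M_n\times I$.
Its projection meets an $I$-fiber of $J$ once, so it represents $\alpha$.
Since $\iota$ is an immersion, the direction of the interval factor of $M_n\times I$
gives a nowhere vanishing section of the normal bundle of $S$.
Hence the normal Euler number is $0$.

It remains to show that $M_n$ is hyperbolic.
It is irreducible and Haken, being the union of two irreducible manifolds along an incompressible surface.
Suppose that it contains an incompressible torus, and isotope the torus to meet $\Sigma$ minimally.
Its intersection with $X$ then consists of incompressible annuli, or is the whole torus.
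By rigidity these are boundary-parallel in $X$.
This is impossible for a torus, and for an annulus it contradicts minimality.
So the torus lies in $Y$, contrary to Lemma \ref{lem:Y}(3).
Finally, $M_n$ is not Seifert fibered.
Otherwise $\Sigma$ would be horizontal, and $X$ would be an $I$-bundle, which contains an essential annulus.
Hence $M_n$ is hyperbolic by Thurston's theorem for Haken manifolds \cite{Thurston1982}.
\end{proof}

\section{Proof of Theorem \ref{thm:confine}}\label{sec:confine}

\begin{proof}[Proof of Theorem \ref{thm:confine}]
The argument is modelled on the proof of \cite[Theorem 1.4]{HHS}.
The manifold $M$ is irreducible and contains the incompressible surface $\Sigma$, so it contains no projective plane.
Among the closed surfaces which represent $\alpha$ and minimize $\chi_-$,
choose $F$ transverse to $\Sigma$ with $|F\cap\Sigma|$ least.
We discard every component which is null-homologous mod $2$.
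In particular $F$ has no sphere components, and $\chi_-(F)=-\chi(F)$.
Put $G=F\cap X$.

\begin{claim}\label{claim:essential}
No curve of $F\cap\Sigma$ bounds a disk in $\Sigma$ or in $F$, and $G$ is incompressible in $X$.
\end{claim}

\begin{proof}
If a curve bounds a disk in $\Sigma$, then surgery along an innermost such disk
reduces $|F\cap\Sigma|$ without increasing $\chi_-$.
This is impossible.
If a curve bounds a disk in $F$, then an innermost one also bounds a disk in $\Sigma$,
because $\Sigma$ is incompressible.
So this is impossible too.

Suppose that $G$ has a compressing disk in $X$.
By the preceding paragraph, its boundary does not bound a disk in $F$.
Let $F_1$ be the component of $F$ which contains that boundary.
If $\chi(F_1)<0$, then surgery along the disk decreases $\chi_-$.
If $\chi(F_1)=0$, then surgery turns $F_1$ into a sphere, so that $F_1$ is null-homologous.
Both cases contradict the choice of $F$.
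\end{proof}

By Claim \ref{claim:essential}, every component of $G$ and of $F\cap Y$ has $\chi\le 0$.
The same is true of the pieces into which $F\cap\Sigma$ cuts $\Sigma$.
We call these the {\it faces} of $\Sigma$.

Let $p:\tilde M\to M$ be the double covering dual to $\alpha$, with covering involution $\tau$.
It is obtained by cutting $M$ along $F$ and gluing two copies crosswise.
Thus $\tilde M=M^+\cup M^-$, where $M^-=\tau(M^+)$ and $M^+\cap M^-=p^{-1}(F)$.
Since $\alpha$ is represented by a cycle in $\interior Y$, it has zero intersection number with every loop in $X$.
Hence $X$ lifts homeomorphically to $\tilde M$.
Fix a lift $\tilde X$, and put
\[
W^\pm=p(\tilde X\cap M^\pm),\qquad A^\pm=W^\pm\cap\Sigma .
\]
Then $X=W^+\cup W^-$ and $W^+\cap W^-=G$.
In particular $G$ is two-sided, and hence orientable.
The surfaces $A^+$ and $A^-$ are complementary unions of faces, and $\partial W^\pm=G\cup A^\pm$.

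\begin{claim}\label{claim:count}
We have $\chi(G)\le\chi(A^+)$ or $\chi(G)\le\chi(A^-)$.
\end{claim}

\begin{proof}
Let $G_1,\dots,G_r$ be the components of $G$.
If some $G_j$ is not boundary-parallel in $X$, then rigidity gives
\[
\chi(G)\le\chi(G_j)<\chi(\Sigma)\le\chi(A^+).
\]
Otherwise each $G_j$ cobounds a product region $W_j\subset X$
with a union of faces $A_j$ homeomorphic to $G_j$.
The mod $2$ chain $W^++\sum_jW_j$ has boundary $A^++\sum_jA_j$, which lies in $\partial X$.
As $X$ is connected, this chain is either $0$ or $X$.
Hence $\sum_jA_j$ equals $A^+$ or $A^-$ mod $2$, say $A^\epsilon$.
So every face in $A^\epsilon$ lies in at least one $A_j$.
Since all faces have $\chi\le 0$, we obtain
\[
\chi(G)=\sum_j\chi(A_j)\le\chi(A^\epsilon).\qedhere
\]
\end{proof}

Choose the sign $\epsilon$ so that $\chi(G)\le\chi(A^\epsilon)$,
and exchange $G$ for $A^\epsilon$ across the region $W^\epsilon$.
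This gives the closed surface
\[
F'=(F\cap Y)\cup A^\epsilon ,
\]
which we push into $\interior Y$.
It represents $\alpha$, because $F+F'=\partial W^\epsilon$ mod $2$.
It is a union of pieces with $\chi\le 0$ glued along circles, so none of its components has positive Euler characteristic.
Therefore
\[
\chi_-(F')=-\chi(F\cap Y)-\chi(A^\epsilon)\le-\chi(F\cap Y)-\chi(G)=\chi_-(F),
\]
and $F'$ is the required surface.
\end{proof}

\section{Lower bounds for the non-orientable genus}\label{sec:questions}

The known lower bounds for $\gamma(M,\alpha)$ are of two kinds.
Those of the first kind analyze embedded surfaces directly.
They include the work of Bredon and Wood \cite{BW} on lens spaces,
the work of Du and Wang \cite{DW} on Sol manifolds,
and the normal surface algorithm of Burton, de Mesmay and Wagner \cite{BdMW} for odd genus.
The hardness proof in \cite{BdMW} follows Agol, Hass and Thurston \cite{AHT}
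in building a $3$-manifold around a $2$-complex, as we did in Section \ref{sec:main}.
Its lower bound is obtained from the degree of a map onto the $2$-complex, and so it applies to singular surfaces as well.
An argument of that type cannot distinguish $M$ from $M\times I$.
The exchange in Theorem \ref{thm:confine} keeps the surface embedded,
and this is what allows us to apply Lemma \ref{lem:states}.

Bounds of the second kind come from Floer homology.
Ni and Wu \cite{NW} bounded the $\ZZ_2$-Thurston norm by differences of correction terms.
Levine, Ruberman and Strle \cite{LRS} showed that these differences also constrain smooth surfaces in $M\times I$.
By Theorem \ref{thm:main}, any lower bound which is valid for smooth surfaces in $M\times I$
falls short of $\gamma(M_n,\alpha)$ by at least $2n$, even if it assumes that the normal Euler number vanishes.

We have not determined the exact value of $\gamma(M_n\times I,\alpha)$,
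and we do not know how large the ratio of the two genera can be.

\begin{question}
Is there a constant $c$ such that $\gamma(M,\alpha)\le c\,\gamma(M\times I,\alpha)$
for every rational homology $3$-sphere $M$ and every nonzero $\alpha\in H_2(M;\ZZ_2)$?
\end{question}

Theorem \ref{thm:main} shows that such a constant must be at least $4/3$.
The lens spaces $L(2k,1)$ show that there is no such constant
if surfaces in $M\times I$ are replaced by arbitrary singular surfaces in $M$.

\begin{thebibliography}{99}

\bibitem{AS}
A. Abrams and S. Schleimer,
{\it Distances of Heegaard splittings},
Geom. Topol. {\bf 9} (2005), 95--119.

\bibitem{AK}
C. Adams and T. Kindred,
{\it A classification of spanning surfaces for alternating links},
Algebr. Geom. Topol. {\bf 13} (2013), 2967--3007.

\bibitem{AHT}
I. Agol, J. Hass and W. Thurston,
{\it The computational complexity of knot genus and spanning area},
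Trans. Amer. Math. Soc. {\bf 358} (2006), 3821--3850.

\bibitem{BW}
G. E. Bredon and J. W. Wood,
{\it Non-orientable surfaces in orientable $3$-manifolds},
Invent. Math. {\bf 7} (1969), 83--110.

\bibitem{BH}
M. R. Bridson and A. Haefliger,
{\it Metric spaces of non-positive curvature},
Grundlehren Math. Wiss. {\bf 319}, Springer, 1999.

\bibitem{BdMW}
B. A. Burton, A. de Mesmay and U. Wagner,
{\it Finding non-orientable surfaces in $3$-manifolds},
Discrete Comput. Geom. {\bf 58} (2017), 871--888.

\bibitem{CS}
J. S. Carter and M. Saito,
{\it Knotted surfaces and their diagrams},
Math. Surveys Monogr. {\bf 55}, Amer. Math. Soc., 1998.

\bibitem{DW}
X. Du and W. Wang,
{\it $\ZZ_2$-Thurston norm in Sol manifolds and embeddability of non-orientable surfaces},
arXiv:2603.22894.

\bibitem{Edmonds}
A. L. Edmonds,
{\it Least area Seifert surfaces and periodic knots},
Topology Appl. {\bf 18} (1984), 109--113.

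\bibitem{FLP}
A. Fathi, F. Laudenbach and V. Po\'enaru,
{\it Travaux de Thurston sur les surfaces},
Ast\'erisque {\bf 66--67} (1979).

\bibitem{Gabai}
D. Gabai,
{\it Foliations and the topology of $3$-manifolds},
J. Differential Geom. {\bf 18} (1983), 445--503.

\bibitem{Giller}
C. A. Giller,
{\it Towards a classical knot theory for surfaces in $\mathbb{R}^4$},
Illinois J. Math. {\bf 26} (1982), 591--631.

\bibitem{Hartshorn}
K. Hartshorn,
{\it Heegaard splittings of Haken manifolds have bounded distance},
Pacific J. Math. {\bf 204} (2002), 61--75.

\bibitem{Hempel}
J. Hempel,
{\it $3$-manifolds as viewed from the curve complex},
Topology {\bf 40} (2001), 631--657.

\bibitem{HHS}
M. Hirasawa, R. Hiura and M. Sakuma,
{\it Invariant Seifert surfaces for strongly invertible knots},
in Essays in geometry, dedicated to Norbert A'Campo,
EMS Press, 2023, 325--349; arXiv:2206.02097.

\bibitem{JRT}
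W. Jaco, J. H. Rubinstein and S. Tillmann,
{\it $\ZZ_2$-Thurston norm and complexity of $3$-manifolds},
Math. Ann. {\bf 356} (2013), 1--22.

\bibitem{LRS}
A. S. Levine, D. Ruberman and S. Strle,
{\it Nonorientable surfaces in homology cobordisms},
with an appendix by I. M. Gessel,
Geom. Topol. {\bf 19} (2015), 439--494.

\bibitem{LMW}
A. Lubotzky, J. Maher and C. Wu,
{\it Random methods in $3$-manifold theory},
Proc. Steklov Inst. Math. {\bf 292} (2016), 118--142.

\bibitem{Masur}
H. Masur,
{\it Measured foliations and handlebodies},
Ergodic Theory Dynam. Systems {\bf 6} (1986), 99--116.

\bibitem{NW}
Y. Ni and Z. Wu,
{\it Correction terms, $\ZZ_2$-Thurston norm, and triangulations},
Topology Appl. {\bf 194} (2015), 409--426.

\bibitem{Scharlemann}
M. Scharlemann,
{\it Proximity in the curve complex: boundary reduction and bicompressible surfaces},
Pacific J. Math. {\bf 228} (2006), 325--348.

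\bibitem{Thurston1982}
W. P. Thurston,
{\it Three-dimensional manifolds, Kleinian groups and hyperbolic geometry},
Bull. Amer. Math. Soc. (N.S.) {\bf 6} (1982), 357--381.

\bibitem{Thurston1988}
W. P. Thurston,
{\it On the geometry and dynamics of diffeomorphisms of surfaces},
Bull. Amer. Math. Soc. (N.S.) {\bf 19} (1988), 417--431.

\end{thebibliography}

\end{document}
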